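\documentclass[11pt, oneside]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Estimated transversality and Taylor coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sena-Dias showed that the transversality of $n+1$ normalized, asymptotically
holomorphic sequences of sections over a $2n$-dimensional symplectic manifold
stays below a constant smaller than $1$. We give a short proof, valid for any
fixed number $N$ of sequences. It comes down to the fact that $\C^N$ does not
contain $N+1$ nonzero orthogonal vectors. By a separate argument, we also show
that for $n+1$ sequences the constant can be taken to be $7/8$, in every
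dimension.
\end{abstract}

\section{Introduction}

Donaldson's constructions of symplectic submanifolds and Lefschetz pencils
(\cite{do1}, \cite{do2}) use sections of high powers of a line bundle which
are nearly holomorphic and are transverse to zero with a uniform estimate. He
asked how good that estimate can be. For $n+1$ sections over a manifold of
dimension $2n$, transversality is just a lower bound on their total norm, and
the main theorem of Sena-Dias \cite[Theorem 1]{sd} says that this lower bound
cannot come arbitrarily close to the upper bound. Her theorem is the case
$N=n+1$ of the following:

\begin{theorem}\label{main}
For each $N\geq 1$ there is a constant $\eta_0<1$, depending only on $N$, with
the following property. Let $(X,\omega)$ be a symplectic manifold of dimension
$2n\geq 2$ with a compatible almost complex structure $J$, and let
$L\rightarrow X$ be a Hermitian line bundle with a unitary connection of
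curvature $-i\omega$. If $\{s_k\}$ is an asymptotically holomorphic sequence
of $N$-tuples of sections of $L^k$, and
\[
\eta\leq |s_k|^2\leq 1
\]
on $X$ for infinitely many $k$, then $\eta<\eta_0$.
\end{theorem}

Here $|s_k|^2$ is the sum of the squared norms of the $N$ sections. As in
\cite{sd}, asymptotically holomorphic means only that $\dbar s_k$ is bounded
independently of $k$. No bound on $\nabla s_k$ is assumed.

The proof in \cite[Section 5]{sd} has two parts. In the first, the sections
are rescaled and shown to have a holomorphic limit. This uses Darboux
coordinates, peak sections, and an $L^2$ estimate obtained from the almost
K\"ahler identities and the Nijenhuis tensor. In the second, the limit is
regarded as a map to $\mathbb{CP}^n$, and the Ricci form of the pulled back
Fubini-Study metric is computed in two ways. Repeated use of an interpolation
lemma shows that the two answers disagree when $\eta$ is near $1$. Maps whose
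Jacobian vanishes identically need an additional perturbation argument.

We keep the idea of rescaling and applying Rellich's lemma, but get the $L^2$
estimate from a flat identity on $\C^n$. We replace the whole second part by
one observation: if a vector valued holomorphic function of one variable has
squared norm $e^{|z|^2}$, then its Taylor coefficients are nonzero and
mutually orthogonal. Reading off inner products of Taylor coefficients in this
way is Calabi's idea \cite{ca}. It is the reason why flat space has no
holomorphic isometric immersion into a finite dimensional projective space,
and it was developed further by Umehara \cite{um}. Limits of rescaled sections
are also treated systematically by Mohsen \cite{mo}, for sequences with bounds
on all derivatives.

Like the general argument in \cite{sd}, this proof produces no numerical value
of $\eta_0$. For the number of sections considered there, a little more work
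gives one:

\begin{theorem}\label{explicit}
When $N=n+1$, Theorem \ref{main} holds with $\eta_0=7/8$.
\end{theorem}

For comparison, the bound reported in \cite[Section 3.2]{sd} for holomorphic
sections over $S^2$ is about $\exp(-10^{-36})$.

The paper is arranged as follows. Section \ref{background} fixes notation and
lists the textbook facts we use. Section \ref{plane} treats the model problem
on $\C$, and section \ref{manifold} reduces the general problem to it, which
completes the proof of Theorem \ref{main}. Section \ref{value} proves Theorem
\ref{explicit} and is not needed for Theorem \ref{main}. We close with a few
remarks.

\section{Background}\label{background}

A Hermitian line bundle has a unitary connection $\nabla$ of curvature
$-i\omega$ exactly when its real Chern class is $[\omega/2\pi]$. Up to a sign
convention, this is the connection used in \cite{do1} and \cite{sd}. For a
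$\mathcal{C}^1$ section $s$ of $L^k\otimes\C^N$, we write
\[
\dbar s=\tfrac12(\nabla s+i\,\nabla s\circ J),
\]
and measure it with the metric $\omega(\cdot,J\cdot)$. On $\C^n$, the standard
complex structure is $J_0$ and the standard Cauchy-Riemann operator is
$\dbar_0$.

Theorem \ref{main} uses four standard facts.
\begin{itemize}
\item (Montel) A locally bounded sequence of holomorphic maps has a locally
uniformly convergent subsequence, and the limit is holomorphic.
\item (Rellich) A sequence bounded in $W^{1,2}_{loc}(\C^n)$ has a subsequence
converging in $L^2_{loc}$ and almost everywhere.
\item (Weyl) A locally integrable solution of $\dbar_0f=0$, in the sense of
distributions, agrees almost everywhere with a holomorphic map.
\item (Plancherel) If $v:\C^n\rightarrow\C^N$ is $\mathcal{C}^1$ with compact
support, then
\begin{equation}\label{plancherel}
\|dv\|_{L^2}=\sqrt2\,\|\dbar_0v\|_{L^2},
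\end{equation}
because the Fourier multipliers of $\partial/\partial z_j$ and
$\partial/\partial\bar z_j$ have the same modulus.
\end{itemize}

\section{The problem on $\C$}\label{plane}

The flat version of the hypothesis in Theorem \ref{main} is the inequality
\begin{equation}\label{model}
\eta\, e^{|z|^2}\leq |f(z)|^2\leq e^{|z|^2}\qquad\text{for all } z,
\end{equation}
for a holomorphic map $f$ with values in $\C^N$.

\begin{lemma}\label{taylor}
For each $N$ there is an $\eta_0<1$ such that no holomorphic map
$f:\C\rightarrow\C^N$ satisfies (\ref{model}) with $\eta=\eta_0$.
\end{lemma}

\noindent{\bf proof}: Otherwise there are maps satisfying (\ref{model}) with
$\eta$ tending to $1$. By Montel's theorem, a subsequence converges to a
holomorphic map $f(z)=\sum_j a_jz^j$, $a_j\in\C^N$, with
$|f(z)|^2=e^{|z|^2}$. That is,
\[
\sum_{j,l\geq0}\langle a_j,a_l\rangle\, z^j\bar z^{\,l}
=\sum_{j\geq 0}\frac{z^j\bar z^{\,j}}{j!}.
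\]
Comparing coefficients gives $\langle a_j,a_l\rangle=\delta_{jl}/j!$. Thus
$a_0,\dots,a_N$ are $N+1$ nonzero orthogonal vectors in $\C^N$, which is
impossible. \eop

\section{Bounding $\eta$ on a symplectic manifold}\label{manifold}

\begin{lemma}\label{limit}
Under the hypotheses of Theorem \ref{main}, there is a holomorphic map
$f:\C^n\rightarrow\C^N$ satisfying (\ref{model}) with the same $\eta$.
\end{lemma}

\noindent{\bf proof}: Throughout, $k$ runs over the values for which
$\eta\leq|s_k|^2\leq1$. Take any chart on $X$ centered at a point. After a
linear change of coordinates, $J=J_0$ and $\omega=i\sum dz_j\wedge d\bar z_j$
at the origin. Trivialize $L$ near the origin by parallel transport of a unit
vector along rays. Then $\nabla=d+A$, where $dA=-i\omega$ and $A$ vanishes on
the radial vector field, so that
\[
A_z=\int_0^1(dA)_{tz}(tz,\cdot)\,dt
=\frac12\sum_j(z_j\,d\bar z_j-\bar z_j\,dz_j)+O(|z|^2).
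\]
In the induced trivialization of $L^k$, the connection is $d+kA$ and $s_k$ is
a function with values in $\C^N$. Set
\[
\delta_k(z)=z/\sqrt k,\qquad f_k=e^{|z|^2/2}\,(s_k\circ\delta_k).
\]
Fix a ball $B\subset\C^n$. For large $k$, the map $f_k$ is defined on $B$ and
satisfies (\ref{model}) there, so it is bounded independently of $k$. The
constants below may depend on $B$, but not on $k$.

On $B$ we have
\begin{align*}
e^{|z|^2/2}\,\delta_k^*(\nabla s_k)
&=df_k+\left(k\,\delta_k^*A-\tfrac12\,d|z|^2\right)f_k\\
&=df_k-f_k\sum_j\bar z_j\,dz_j+O(k^{-1/2}).
\end{align*}
Take $(0,1)$ parts with respect to $\delta_k^*J$. The left side becomes
$e^{|z|^2/2}\delta_k^*(\dbar s_k)$, which tends to zero uniformly because
$\delta_k^*$ scales $1$-forms by $k^{-1/2}$. On the right side, since
$\delta_k^*J=J_0+O(k^{-1/2})$, we may use $J_0$ instead at the cost of an
error $O(k^{-1/2})(1+|df_k|)$. The forms $dz_j$ have no $(0,1)$ part for
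$J_0$. Hence there are numbers $\epsilon_k\rightarrow0$ such that
\begin{equation}\label{almost}
|\dbar_0f_k|\leq\epsilon_k\,(1+|df_k|)\qquad\text{on } B.
\end{equation}

Let $\chi:B\rightarrow[0,1]$ be smooth with compact support, and put
$v_k=\chi f_k$. Since $f_k$ is bounded, $\chi|df_k|\leq|dv_k|+C$, and so
(\ref{almost}) gives $|\dbar_0v_k|\leq C'+\epsilon_k|dv_k|$ on $B$. By
(\ref{plancherel}),
\[
\|dv_k\|_{L^2}\leq C''+\sqrt2\,\epsilon_k\,\|dv_k\|_{L^2},
\]
with $C''$ independent of $k$. For large $k$ the last term can be absorbed on
the left, so $\|dv_k\|_{L^2}$ is bounded.

As $B$ and $\chi$ were arbitrary, $\{f_k\}$ is bounded in
$W^{1,2}_{loc}(\C^n)$, and then (\ref{almost}) shows that
$\dbar_0f_k\rightarrow0$ in $L^2_{loc}$. By Rellich's lemma, a subsequence
converges in $L^2_{loc}$ and almost everywhere to a map $f$. This map solves
$\dbar_0f=0$ in the sense of distributions, so we may take it to be
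holomorphic. It satisfies (\ref{model}) almost everywhere and therefore, by
continuity, everywhere. \eop

\noindent{\bf proof of Theorem \ref{main}}: Take $\eta_0$ from Lemma
\ref{taylor}. If $\eta\geq\eta_0$, the restriction to a coordinate axis of the
map given by Lemma \ref{limit} contradicts Lemma \ref{taylor}. \eop

\section{An explicit value for $\eta_0$}\label{value}

By Lemma \ref{limit}, Theorem \ref{explicit} follows from the next
proposition. As in \cite{sd}, we look at the branch points of the associated
map to $\mathbb{CP}^n$. Here, though, we work at a branch point rather than
away from them. To find one we take limits of translates, a standard device in
the theory of Fock spaces (see for instance \cite{se}).

\begin{prop}
No holomorphic map $f:\C^n\rightarrow\C^{n+1}$ satisfies (\ref{model}) with
$\eta=7/8$.
\end{prop}

\noindent{\bf proof}: Suppose that the set $\mathcal{F}$ of such maps is not
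empty. It is compact by Montel's theorem. Writing
$\partial_j=\partial/\partial z_j$, set
\[
W_f=\det(f,\partial_1f,\dots,\partial_nf),
\]
and choose $f\in\mathcal{F}$ for which $|W_f(0)|$ is smallest.
\begin{enumerate}
\item We claim that $W_f(0)=0$. For $a\in\C^n$, the map
\[
f_a(z)=e^{-\sum z_j\bar a_j-|a|^2/2}f(z+a)
\]
satisfies $|f_a(z)|^2e^{-|z|^2}=|f(z+a)|^2e^{-|z+a|^2}$, so it lies in
$\mathcal{F}$. Multiplying a map by a holomorphic function $u$ multiplies its
determinant $W$ by $u^{n+1}$. Therefore
\[
e^{-(n+1)|a|^2/2}\,|W_f(a)|=|W_{f_a}(0)|\geq|W_f(0)|.
\]
If $W_f(0)$ were nonzero, $1/W_f$ would be a nowhere vanishing entire function
tending to zero at infinity, contrary to Liouville's theorem.

\item Since $W_f(0)=0$ and $f(0)\neq0$, there is a unit vector $c\in\C^n$ such
that $\sum c_j\partial_jf(0)$ is a multiple of $f(0)$. Let $e_0=f(0)/|f(0)|$
and, for $w\in\C$, decompose
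\[
f(wc)=g(w)\,e_0+h(w),\qquad h(w)\perp e_0.
\]
Then $g$ and $h$ are holomorphic, $|g(0)|\leq1$, and $h(0)=h'(0)=0$. Write
$t=|w|^2$. The maximum principle for $h(w)/w^2$ on the disc $t\leq2$ gives
\[
|h(w)|^2\leq\frac{e^2}{4}\,t^2\leq\frac{15}{8}\,t^2 .
\]
On that disc we thus have
\[
|g(w)|^2\geq\frac78\,e^t-\frac{15}{8}\,t^2
\geq\frac78+\frac78\,t-\frac{23}{16}\,t^2 .
\]
The right side is concave in $t$. It equals $7/8$ at $t=0$ and $145/144$ at
$t=1/3$. So $g$ has no zero on the disc $t\leq1/3$, and $|1/g|<1$ on its
boundary. As $|1/g(0)|\geq1$, this contradicts the maximum principle. \eop
\end{enumerate}

\section{Concluding remarks}

The proof of Lemma \ref{limit} uses the hypotheses only near one point of $X$,
and it needs only that $\sup|\dbar s_k|=o(\sqrt k)$. Both theorems hold under
these weaker assumptions.

Taking $L=\mathcal{O}(1)$ over $\mathbb{CP}^1$ turns Theorem \ref{explicit}
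into a statement about polynomials. If, for infinitely many $k$, there are
homogeneous polynomials $p_k,q_k$ of degree $k$ in two variables with
$\eta\leq|p_k|^2+|q_k|^2\leq1$ on $S^3$, then $\eta<7/8$. It matters that the
number of sections is fixed, since the $k+1$ monomials
$\binom{k}{j}^{1/2}z^jw^{k-j}$ have total norm exactly $1$ on $S^3$.

We do not claim that $7/8$ is optimal. The experiments in
\cite[Section 4.2]{sd} suggest that $\eta$ close to $0.15$ can be attained on
$S^2$, and the best constant is not determined here.

\end{document}
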